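\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Short proofs of Landau's four asymptotics from ratios of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gou, Wang and Xu recently showed that GRH and the Ratios Conjecture settle all
four of Landau's problems, with power savings. We give simpler, self-contained
proofs of their four theorems from the same hypotheses. The Goldbach count is
read off as the first coefficient of a power series. Prime pairs and prime
values of $n^2+1$ are two cases of one proposition. Primes between squares
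follow from van der Corput's inequality, with no sums over zeros. For a
square-root ratios error, this last argument also improves the error term from
$n^{5/6+\varepsilon}$ to $n^{3/4+\varepsilon}$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Landau asked in 1912 whether every even integer beyond $2$ is a sum of two
primes, whether there are infinitely many twin primes, whether consecutive
squares are always separated by a prime, and whether $n^2+1$ is prime
infinitely often. Pintz~\cite{Pintz} recounts the history of these questions.

Keating and Smith~\cite{KS} recovered the Hardy--Littlewood prime pair formula
heuristically from the pair correlation of zeta zeros. Lee~\cite{Lee} deduced
it rigorously from the Ratios Conjecture of Conrey, Farmer and
Zirnbauer~\cite{CFZ}. Gou, Wang and Xu~\cite{GWX} then treated all four
problems, using ratios in three families. Here we reprove their four theorems
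by shorter arguments. No result of \cite{GWX} or \cite{Lee} is used as an
input.

The constants in the theorems are
\begin{gather*}
 \mathfrak S(h)=\prod_p\mathfrak s_p(h),\qquad
 \mathfrak s_p(h)=\begin{cases}p/(p-1),&p\mid h,\\
 p(p-2)/(p-1)^2,&p\nmid h,\end{cases}\\
 \mathfrak S_E=\frac4\pi\prod_{p\equiv1\,(4)}\frac{p(p-2)}{(p-1)^2}
 \prod_{p\equiv3\,(4)}\frac{p^2}{p^2-1}.
\end{gather*}

\subsection{Ratios Conjectures}
The following are the three hypotheses of \cite[\S1.1]{GWX}, in slightly
different notation. In each, $0<\omega\le1/2$ is fixed and $\varepsilon>0$ is
arbitrary. The Euler products $Z_q,G$ and the gamma factors
$\gamma_\ell,\gamma$ are defined in Section~\ref{sec:prelim}. A star restricts
a sum to primitive characters, and $\ell=\ell(\chi)\in\{0,1\}$ is given by
$\chi(-1)=(-1)^\ell$.

\begin{hypothesis}[Dirichlet ratios, $\mathrm{RC}_D(\omega)$]
There are $\eta_0>0$ and $B_0\ge0$ such that, for each fixed $0<\eta<\eta_0$,
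\begin{multline*}
 \sideset{}{^*}\sum_{\chi\bmod q}
 \Bigl\{\frac{L(a,\chi)L(b,\overline\chi)}{L(s,\chi)L(t,\overline\chi)}
 -Z_q(a,b;s,t)-\gamma_\ell(a)\gamma_\ell(b)Z_q(1-b,1-a;s,t)\Bigr\}\\
 \ll_{\eta,\varepsilon}q^{1-\omega+\varepsilon}(1+T)^{B_0}
\end{multline*}
whenever $q>1$, $\Re a=\Re b=\frac12$, $\Re s=\Re t=\frac12+\eta$, and
$T=\max(|\Im a|,|\Im b|,|\Im s|,|\Im t|)$ is at most $100\log2q$.
\end{hypothesis}

\begin{hypothesis}[Zeta ratios, $\mathrm{RC}_Z(\omega)$]
As $Q\to\infty$,
\begin{multline*}
 \int_0^Q\Bigl\{\frac{\zeta(a+iy)\zeta(b-iy)}{\zeta(s+iy)\zeta(t-iy)}
 -Z_1(a,b;s,t)-\gamma(a+iy)\gamma(b-iy)Z_1(1-b,1-a;s,t)\Bigr\}\,dy\\
 \ll_\varepsilon Q^{1-\omega+\varepsilon},
\end{multline*}
uniformly when $\eta_1=\Re s-\frac12$ and $\eta_2=\Re t-\frac12$ lie in
$[1/\log Q,1/16]$, $|\Im s|,|\Im t|\le Q^{1/2}$, and
$|a-s|,|b-t|\le\min(1/100,\eta_1/2,\eta_2/2)$.
\end{hypothesis}

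\begin{hypothesis}[Angular Hecke ratios, $\mathrm{RC}_H(\omega)$]
Let $L_k$ be the $L$-function of the character
$(\alpha)\mapsto(\alpha/\overline\alpha)^{2k}$ on ideals of $\mathbb Z[i]$.
Then
\[
 \sum_{1\le k\le Q}\frac{L_k(\frac12+a)}{L_k(\frac12+c)}
 =\int_0^Q\Bigl\{G(a,c)+\Bigl(\frac{2y}\pi\Bigr)^{-2a}G(-a,c)\Bigr\}\,dy
 +O_\varepsilon(Q^{1-\omega+\varepsilon}),
\]
uniformly when $2/\log Q\le\Re c\le1/16$, $|\Im c|\le Q^{3/4}$ and
$|a-c|\le1/100$.
\end{hypothesis}

\subsection{The four conditional results}
Each estimate holds for every $\varepsilon>0$.

\begin{theorem}[Goldbach]\label{thm:G}
Under GRH for Dirichlet $L$-functions and $\mathrm{RC}_D(\omega)$, all even
$N$ satisfy
\[
 \sum_{m+n=N}\Lambda(m)\Lambda(n)
 =N\mathfrak S(N)+O_\varepsilon(N^{1-\omega+\varepsilon}).
\]
\end{theorem}

\begin{theorem}[Prime pairs]\label{thm:P}
Under RH and $\mathrm{RC}_Z(\omega)$, each fixed integer $h\ge1$ satisfies
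\[
 \sum_{n\le X}\Lambda(n)\Lambda(n+h)
 =\mathfrak S(h)X+O_{h,\varepsilon}(X^{1-\omega+\varepsilon}).
\]
\end{theorem}

\begin{theorem}[Legendre]\label{thm:L}
Under RH and $\mathrm{RC}_Z(\omega)$, uniformly for $1\le h\le X$,
\begin{equation}\label{eq:short}
 \psi(X+h)-\psi(X)
 =h+O_\varepsilon\bigl(X^{1/2+\varepsilon}(h/X)^{\omega/2}\bigr).
\end{equation}
Consequently
\[
 \psi((n+1)^2)-\psi(n^2)=2n+1+O_\varepsilon(n^{1-\omega/2+\varepsilon}),
 \qquad
 p_{j+1}-p_j\ll_\varepsilon p_j^{(1-\omega)/(2-\omega)+\varepsilon}.
\]
\end{theorem}

\begin{theorem}[Prime values of $n^2+1$]\label{thm:Q}
Under GRH for the functions $L_k$ and $\mathrm{RC}_H(\omega)$,
\[
 \sum_{n\le X}\Lambda(n^2+1)
 =\mathfrak S_EX+O_\varepsilon(X^{1-\omega+\varepsilon}).
\]
\end{theorem}

These are Theorems 1.1--1.4 of \cite{GWX}, except that the error between
squares is $O(n^{1-\omega/3+\varepsilon})$ there.

\subsection{Overview of the proofs}
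There are three simplifications, summarized in Table~\ref{tab}.

For Goldbach we use the weight $e^{-w(m+n)/N}$. It splits as a product, and it
turns the sum over $N\mid m+n$ into a power series in $e^{-w}$. Its Mellin
transform contains $\Gamma(s)\Gamma(t)$, which is exactly the factor produced
by the functional equations. The main term reduces to an integral of two
cotangents and a telescoping sum.

For prime pairs we localize $\sqrt{mn}$, rather than $m$ and $n$ separately.
Only one Mellin variable is then needed, and the two zeta shifts are equal, so
Stirling's formula can be applied pointwise. Moreover, $\sqrt{mn}$ and
$\log(n/m)$ behave like the modulus and argument of a Gaussian integer. One
proposition therefore proves Theorems~\ref{thm:P} and~\ref{thm:Q}.

For Legendre we observe that the differentiated ratios formula is the
autocorrelation of the integrand in Perron's formula. Van der Corput's
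inequality turns it directly into a bound for the Perron integral.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{.13\linewidth}p{.47\linewidth}p{.32\linewidth}@{}}
\toprule
Problem & Steps of \cite{GWX} that are removed & Replacement\\
\midrule
Goldbach & Entire interpolating weight, Mellin--Barnes formula for general
weights, Ramanujan sums & First coefficient of a power series\\[3pt]
Prime pairs & Double Mellin integral, polarization, partitions of unity,
separate unsmoothing argument & Proposition~\ref{prop:detect}\\[3pt]
Legendre & Pair correlation of zeros, explicit formula, local mean square,
monotonicity argument & Lemma~\ref{lem:vdc}\\[3pt]
$n^2+1$ & A second detector with its own analysis &
Proposition~\ref{prop:detect} again\\
\bottomrule
\end{tabular}
\medskip
\caption{Comparison of the proofs.}\label{tab}
\end{table}

\subsection{Further remarks}
Several ideas are borrowed, although we prove everything that we use.
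Differentiating ratios to reach $\zeta'/\zeta$ follows Conrey and
Snaith~\cite{CS}, and the Hecke main terms are Waxman's~\cite{Waxman}.
Lee~\cite{Lee} selects a difference $h$ by Fourier support and identifies the
main term as a Dirichlet coefficient. From \cite{GWX} we take the
interpolation in Lemma~\ref{lem:interp}, the recovery of the sign $\chi(-1)$
from the functional equation, and the identity in Lemma~\ref{lem:cond}, for
which we give a shorter proof. Poisson summation over $k$, the analogy between
$\log(1+h/n)$ and $\arg(n+i)$, and the use of nearly sharp cutoffs also appear
there.

Exponential weights in the Goldbach problem go back to Hardy and
Littlewood~\cite{HL}. Goldston and Suriajaya~\cite{GS}, following Fei, sum
them over multiples of a modulus. For sums over zeros, a passage from
correlations to pointwise bounds analogous to Lemma~\ref{lem:vdc} occurs in
\cite{HBG} and \cite[Lemma~6]{LPZ}.

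The function-field theorems and the appendices of \cite{GWX} are separate
results, and are not treated here.

\subsection*{Notation}
Fix a small $\eta>0$, with $\eta<\omega/100$ (and $\eta<\eta_0$ in
Section~\ref{sec:G}), and set $\sigma=\frac12+\eta$. Implied constants may
depend on $\eta$, on the constants in the hypotheses, and in
Section~\ref{sec:P} on $h$. In an exponent, $O(\eta)$ has an absolute
constant, so it suffices to prove the theorems with $O(\eta)$ in place of
$\varepsilon$. We write $e(x)=e^{2\pi ix}$ and
$\widetilde f(z)=\int_0^\infty f(u)u^{z-1}\,du$, and $\int_{(c)}$ is the upward
integral over the vertical line through $c$.

\subsection*{AI statement}
This paper was written by an AI system.

\section{Arithmetic factors and differentiated ratios}\label{sec:prelim}

\subsection{Standard bounds}
Besides Stirling's formula and the functional equations, we use these textbook
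estimates \cite[Chapter~5]{IK}. Let $L$ be a primitive Dirichlet $L$-function
of conductor $q\ge1$, or $L_k$ with $q=k\ge1$. If $L$ satisfies its Riemann
Hypothesis, then
\begin{equation}\label{eq:log}
 \frac{L'}L(s)+\frac{\mathbf 1_{L=\zeta}}{s-1}\ll\log\bigl(q(2+|s|)\bigr)
 \qquad(\Re s\ge\sigma),
\end{equation}
and in the Dirichlet case $1/L(s)\ll q|s|$ there. By convexity,
$L(s,\chi)\ll q|s|$ for $q>1$ and $\Re s\ge3/8$, and
$\zeta(1-z)\ll|z|^{2\eta}$ for $\Re z=2\eta$.

\subsection{The Dirichlet and zeta Euler products}
The gamma factor for conductor $q$ and parity $\ell$ is
$\gamma_\ell(s)=(q/\pi)^{1/2-s}\Gamma(\frac{1-s+\ell}2)/\Gamma(\frac{s+\ell}2)$.
Equivalently,
\begin{equation}\label{eq:gamma}
 \gamma_\ell(1-s)=\gamma_\ell(s)^{-1}
 =2q^{s-1/2}(2\pi)^{-s}\Gamma(s)\cos\frac{\pi(s-\ell)}2 .
\end{equation}
Write $\gamma$ for the case $q=1$, $\ell=0$, so that
$\zeta(1-z)=\gamma(1-z)\zeta(z)$. With
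$\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$, set
\[
 Z_q(a,b;s,t)=\frac{\zeta_q(a+b)\zeta_q(s+t)}{\zeta_q(a+t)\zeta_q(b+s)}
 \prod_{p\nmid q}\frac{(1-p^{-s-t})(1-p^{-a-t}-p^{-b-s}+p^{-s-t})}
 {(1-p^{-a-t})(1-p^{-b-s})}.
\]
If $\Re s=\Re t=\sigma$ and $\Re a,\Re b\ge3/8$, each factor of the product is
$1+O(p^{-7/4})$. For $\Re z>0$ define
\begin{gather*}
 P_q(z)=\sum_{(n,q)=1}\frac{\Lambda(n)^2}{n^{1+z}},\qquad
 F_p(z)=\frac{1-2/p+p^{-1-z}}{(1-1/p)^2}=1+\frac{p^{1-z}-1}{(p-1)^2},\\
 A_q(z)=\prod_{p\nmid q}F_p(z)\prod_{p\mid q}\frac{1-p^{z-1}}{(1-1/p)^2}.
\end{gather*}
On $\Re z=2\eta$ we have $P_q(z)\ll1$ and $A_q(z)\ll q^\eta$. The product of
$F_p(z)$ over any set of primes is a Dirichlet series that converges
absolutely for $\Re z>0$. Expanding $F_p(z)/(1-p^{-z})$ in powers of $p^{-z}$
gives
\begin{equation}\label{eq:series}
 \zeta(z)\prod_{p\nmid N}F_p(z)
 =\sum_{k\ge1}k^{-z}\prod_{p\nmid N}\mathfrak s_p(k)\qquad(\Re z>1).
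\end{equation}

\begin{lemma}\label{lem:diff}
Let $\Re s=\Re t=\sigma$ and $z=s+t-1$. Both $Z_q(a,b;s,t)$ and
$Z_q(1-b,1-a;s,t)$ are holomorphic for $|a-s|,|b-t|\le\eta/2$. At
$(a,b)=(s,t)$, for any holomorphic $f$,
\[
 \partial_a\partial_bZ_q(a,b;s,t)=P_q(z),\qquad
 \partial_a\partial_b\bigl\{f(a,b)Z_q(1-b,1-a;s,t)\bigr\}
 =f(s,t)\zeta(1-z)A_q(z).
\]
\end{lemma}

\begin{proof}
On these disks $\Re(a+b)\ge1+\eta$, and each zeta function in a denominator is
evaluated near $1$ or to the right of $1$. This gives holomorphy. The first
identity follows from
\[
 Z_q(a,b;s,t)=\prod_{p\nmid q}
 \Bigl(1+\frac{(p^{-a}-p^{-s})(p^{-b}-p^{-t})}{1-p^{-a-b}}\Bigr).
\]
For the second, $\zeta_q(1-a+s)^{-1}\zeta_q(1-b+t)^{-1}$ is $(a-s)(b-t)$ times
a holomorphic function equal to $(q/\varphi(q))^2$ at $(s,t)$. The other
factors of $Z_q(1-b,1-a;s,t)$ have product
$\zeta_q(1-z)\prod_{p\nmid q}F_p(z)$ at that point.
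\end{proof}

\subsection{The zeta average}

\begin{lemma}\label{lem:zeta}
Assume RH and $\mathrm{RC}_Z(\omega)$, and let $Q_0$ be a large constant. If
$\Re z=2\eta$, $s=(1+z)/2$ and $Q_0+|z|^2\le Q_1\le Q_2$, then
\[
 \int_{Q_1}^{Q_2}\frac{\zeta'}\zeta(s+iy)\frac{\zeta'}\zeta(s-iy)\,dy
 =\int_{Q_1}^{Q_2}\Bigl\{P_1(z)+\zeta(1-z)A_1(z)
 \Bigl(\frac y{2\pi}\Bigr)^{-z}\Bigr\}\,dy+O(Q_2^{1-\omega+\eta}).
\]
\end{lemma}

\begin{proof}
Use the hypothesis with $t=s$ at $Q_1$ and $Q_2$. Apply
$\partial_a\partial_b$ at $a=b=s$, bounding the error by Cauchy's formula on
circles of radius $\eta/2$. Lemma~\ref{lem:diff} gives the claim with
$\gamma(s+iy)\gamma(s-iy)$ in place of $(y/2\pi)^{-z}$. For large $y$ and
$|\xi|^2\le y$, Stirling's formula gives
\[
 \frac{\gamma'}\gamma(\tfrac12+iy+\xi)
 =-\log\frac{y-i\xi}{2\pi}+O(1/y)
 =-\log\frac y{2\pi}+\frac{i\xi}y+O(1/y).
\]
Integrate from $\xi=-z/2$ to $z/2$. The odd term drops out, so for $y\ge Q_1$
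\[
 \gamma(s+iy)\gamma(s-iy)
 =\frac{\gamma(\frac12+iy+\frac z2)}{\gamma(\frac12+iy-\frac z2)}
 =\Bigl(\frac y{2\pi}\Bigr)^{-z}\bigl(1+O(y^{-1/2})\bigr).
\]
Since $\zeta(1-z)A_1(z)y^{-z}\ll1$, the replacement costs $O(Q_2^{1/2})$.
\end{proof}

\subsection{The angular average}
The Hecke factor is
\begin{multline*}
 G(a,c)=\frac{\zeta(1+2a)L(1+2c,\chi_{-4})}{\zeta(1+a+c)L(1+a+c,\chi_{-4})}
 \prod_{p\equiv3\,(4)}\frac{1-p^{-2-4c}}{1-p^{-2-2a-2c}}\\
 \times\prod_{p\equiv1\,(4)}
 \frac{(1-2p^{-1-a-c}+p^{-1-2c})(1-p^{-1-2c})}{(1-p^{-1-a-c})^2}.
\end{multline*}
The analogue of $A_1$ is
\[
 A_E(z)=\frac4\pi\prod_{p\equiv1\,(4)}F_p(z)
 \prod_{p\equiv3\,(4)}\frac{1-p^{-1-z}}{1-p^{-2}} .
\]
This Dirichlet series converges absolutely for $\Re z>0$, and its first
coefficient is $\mathfrak S_E$.

\begin{lemma}\label{lem:hecke}
Assume GRH for the $L_k$ and $\mathrm{RC}_H(\omega)$. There is a bounded
function $B_E$ on $\Re z=2\eta$ such that, for $z,s,Q_1,Q_2$ as in
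Lemma~\ref{lem:zeta},
\[
 -\sum_{Q_1<k\le Q_2}\frac{L_k'}{L_k}(s)
 =\int_{Q_1}^{Q_2}\Bigl\{B_E(z)+\zeta(1-z)A_E(z)
 \Bigl(\frac{2y}\pi\Bigr)^{-z}\Bigr\}\,dy+O(Q_2^{1-\omega+\eta}).
\]
\end{lemma}

\begin{proof}
Take $c=z/2$. On $|a-c|\le\eta/2$ both $G(\pm a,c)$ are holomorphic, and
$G(a,c)\ll1$ by absolute convergence. The factor $1/\zeta(1-a+c)\sim c-a$
makes $G(-a,c)$ vanish at $a=c$. Since $L(1,\chi_{-4})=\pi/4$, its derivative
there is $-\zeta(1-z)A_E(z)$. Now apply $-\partial_a$ at $a=c$ to the
hypothesis, using Cauchy's formula for the error and for
$B_E(z)=-\partial_aG(a,c)|_{a=c}$.
\end{proof}

\section{Goldbach from a power series}\label{sec:G}

Assume GRH and $\mathrm{RC}_D(\omega)$. Detecting $N\mid m+n$ by characters
introduces the sign $\chi(-1)$, which the hypothesis lacks. We insert this
sign first, and then compute the generating series.

\subsection{The parity twist}
Let $q>1$, and let $\varphi^*(q)$ be the number of primitive characters
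modulo $q$. Fix $s,t$ in the box
\begin{equation}\label{eq:box}
 \Re s=\Re t=\sigma,\qquad|\Im s|,|\Im t|\le10\log2q .
\end{equation}
Let $E_\ell(a,b)$ be the contribution of the characters of parity $\ell$ to
the left side of $\mathrm{RC}_D(\omega)$, and put $E^\pm=E_0\pm E_1$. The
hypothesis bounds $E^+$ when $\Re a=\Re b=\frac12$.

\begin{lemma}\label{lem:interp}
If $|\Re a-\frac12|,|\Re b-\frac12|\le2\eta$ and
$|\Im a|,|\Im b|\le20\log2q$, then
\[
 (a+b-1)E^+(a,b)\ll q^{1-\omega+O(\eta)}.
\]
\end{lemma}

\begin{proof}
By the standard bounds, $K(a,b)=(a+b-1)E^+(a,b)$ is holomorphic and
$O((q|ab|)^C)$ for $\frac38\le\Re a,\Re b\le\frac58$, with $C$ absolute.
Consider
\[
 e^{\xi^2}K\Bigl(\tfrac12+i\Im a+\frac{\Re a-\frac12}{2\eta}\,\xi,\
 \tfrac12+i\Im b+\frac{\Re b-\frac12}{2\eta}\,\xi\Bigr),
 \qquad0\le\Re\xi\le\tfrac18 .
\]
This is $O(q^{C+1})$ throughout the strip. On $\Re\xi=0$ it is
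$O(q^{1-\omega+\eta})$, by the hypothesis if $|\xi|\le80\log2q$ and by the
Gaussian decay otherwise. Apply the three-lines theorem at $\xi=2\eta$.
\end{proof}

For $\Re s=\Re t=\sigma$ and $z=s+t-1$, put
$\Delta(s,t)=\frac12\{\gamma_0(s)\gamma_0(t)-\gamma_1(s)\gamma_1(t)\}$ and
define $\mathcal E$ by
\begin{equation}\label{eq:twist}
 \sideset{}{^*}\sum_{\chi\bmod q}\chi(-1)
 \frac{L'}L(s,\chi)\frac{L'}L(t,\overline\chi)
 =\varphi^*(q)\Delta(s,t)\zeta(1-z)A_q(z)+\mathcal E(s,t).
\end{equation}

\begin{lemma}\label{lem:twist}
We have
\[
 \int_{(\sigma)}\int_{(\sigma)}|\Gamma(s)\Gamma(t)\mathcal E(s,t)|\,
 e^{\pi|\Im z|/4}\,|ds|\,|dt|\ll q^{1-\omega+O(\eta)}.
\]
\end{lemma}

\begin{proof}
Stirling's formula gives $\gamma_\ell(s)\ll1$ and
$\Gamma(s)\Gamma(t)e^{\pi|\Im z|/4}\ll|st|^\eta e^{-\pi(|\Im s|+|\Im t|)/4}$.
Also $\mathcal E\ll q^2|st|$ by \eqref{eq:log}. Hence the region outside
\eqref{eq:box} contributes $O(1)$. The box has area $O(\log^22q)$, so it
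suffices to bound the integrand there.

As $\sum_{\chi\bmod d}\chi(-1)=\mathbf1_{d\le2}$, M\"obius inversion shows
that each parity contains $\varphi^*(q)/2+O(1)$ primitive characters.
Lemma~\ref{lem:diff} therefore gives
\begin{equation}\label{eq:Ediff}
 \mathcal E(s,t)=\partial_a\partial_bE^-(s,t)+O(q^{2\eta}).
\end{equation}
The root numbers of $\chi$ and $\overline\chi$ have product $1$. Thus the
substitution $(a,b)\mapsto(1-b,1-a)$ multiplies
$L(a,\chi)L(b,\overline\chi)$ by $\gamma_\ell(1-a)\gamma_\ell(1-b)$. It
multiplies the sum of the two main terms, and hence $E_\ell$, by the same
factor. Summing over $\ell$ and using \eqref{eq:gamma},
\[
 E^+(1-b,1-a)=\frac{2q^{a+b-1}}{(2\pi)^{a+b}}\Gamma(a)\Gamma(b)
 \Bigl\{E^+(a,b)\cos\frac{\pi(a-b)}2+E^-(a,b)\cos\frac{\pi(a+b)}2\Bigr\}.
\]
Let $|a-s|,|b-t|\le\eta/2$, so that $\eta\le\Re(a+b-1)\le3\eta$. Both values
of $E^+$ are $O(q^{1-\omega+O(\eta)})$ by Lemma~\ref{lem:interp}. Moreover
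\[
 \Gamma(a)\Gamma(b)\cos\frac{\pi(a-b)}2\ll q^\eta,\qquad
 \frac{\Gamma(s)\Gamma(t)}{\Gamma(a)\Gamma(b)}\ll q^\eta,\qquad
 \Bigl|\cos\frac{\pi(a+b)}2\Bigr|\gg e^{\pi|\Im z|/2},
\]
the first two by Stirling's formula. Solving for $E^-$ gives
\[
 \Gamma(s)\Gamma(t)E^-(a,b)\ll q^{1-\omega+O(\eta)}e^{-\pi|\Im z|/2}.
\]
Cauchy's formula in $a,b$ and \eqref{eq:Ediff} finish the proof.
\end{proof}

\subsection{Two identities}

\begin{lemma}\label{lem:cot}
For $\Re z=2\eta$, with $t=1+z-s$,
\[
 \frac{\zeta(1-z)}{2\pi i}\int_{(\sigma)}\Gamma(s)\Gamma(t)\Delta(s,t)\,ds
 =q^{-z}\Gamma(1+z)\zeta(z).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, the integrand equals
\[
 q^{-z}(2\pi)^{1+z}\frac{\sin(\pi z/2)}{2\sin\pi s\,\sin\pi t}
 =q^{-z}(2\pi)^{1+z}\,\frac{\cot\pi(s-z)-\cot\pi s}{4\cos(\pi z/2)}.
\]
In $0<\Re s<1$ the function $\cot\pi s$ is holomorphic and tends to $\mp i$ as
$\Im s\to\pm\infty$. Cauchy's theorem on a long parallelogram therefore gives
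$\int_{(\sigma)}\{\cot\pi(s-z)-\cot\pi s\}\,ds=2iz$. Finally,
$\zeta(1-z)=2(2\pi)^{-z}\Gamma(z)\cos(\pi z/2)\zeta(z)$.
\end{proof}

\begin{lemma}\label{lem:cond}
With $\varphi^*(1)=1$, for $\Re z>0$,
\[
 \sum_{q\mid N}\varphi^*(q)q^{-z}A_q(z)=N^{1-z}\prod_{p\nmid N}F_p(z).
\]
\end{lemma}

\begin{proof}
The left side factors over primes, with factor $F_p(z)$ at $p\nmid N$. Let
$p^k\,\|\,N$ with $k\ge1$, and put $x=p^{1-z}$. We have $\varphi^*(p)=p-2$ and
$\varphi^*(p^j)=p^j(1-1/p)^2$ for $j\ge2$. So the factor at $p$ is
\[
 1+\frac{x-1}{(p-1)^2}+\Bigl(1-\frac1{(p-1)^2}\Bigr)(x-1)
 +\sum_{j=2}^k(x^j-x^{j-1})=x^k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:G}}
Let $w=\pi+i\theta$ with $|\theta|\le\pi$, so that $|\arg w|\le\pi/4$. Put
\[
 \psi_2(k)=\sum_{m+n=k}\Lambda(m)\Lambda(n),\quad
 \Psi_\chi=\sum_{n\ge1}\Lambda(n)\chi(n)e^{-nw/N},\quad
 U_q=\sideset{}{^*}\sum_{\chi\bmod q}\chi(-1)\Psi_\chi\Psi_{\overline\chi}.
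\]
For $\chi$ primitive of conductor $q\mid N$, Mellin inversion and GRH give
\begin{equation}\label{eq:Psi}
 \Psi_\chi=\mathbf1_{q=1}\frac Nw-\frac1{2\pi i}\int_{(\sigma)}
 \frac{L'}L(s,\chi)\Gamma(s)\Bigl(\frac Nw\Bigr)^sds
 =\mathbf1_{q=1}\frac Nw+O(N^{1/2+2\eta}).
\end{equation}
We claim that
\begin{equation}\label{eq:orth}
 \sum_{k\ge1}\psi_2(kN)e^{-kw}
 =\frac1{\varphi(N)}\sum_{q\mid N}U_q+O(N^{1/2+3\eta}).
\end{equation}
Note that $\sum_{(n,N)>1}\Lambda(n)e^{-\pi n/N}\ll\log^2N$. If $N\mid m+n$,
then $(m,N)=(n,N)$, so the pairs not coprime to $N$ contribute $O(\log^4N)$ to
the left side. By orthogonality, the others contribute
$\varphi(N)^{-1}\sum_{\chi\bmod N}\chi(-1)\Psi_\chi\Psi_{\overline\chi}$.
Passing to primitive characters changes each $\Psi_\chi$ by $O(\log^2N)$, and
the average of $|\Psi_\chi|$ is $O(N^{1/2+2\eta})$ by \eqref{eq:Psi}. This
proves \eqref{eq:orth}.

For $q>1$, insert \eqref{eq:Psi} twice in $U_q$ and use \eqref{eq:twist}. We
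have $(N/w)^{s+t}\ll N^{1+2\eta}e^{\pi|\Im z|/4}$, so Lemma~\ref{lem:twist}
bounds the contribution of $\mathcal E$. In the main term, integrate first
over $s$ with $z$ fixed. Lemma~\ref{lem:cot} gives
\[
 U_q=\mathbf1_{q=1}\frac{N^2}{w^2}
 +\frac{\varphi^*(q)}{2\pi i}\int_{(2\eta)}\Bigl(\frac Nw\Bigr)^{1+z}
 \Gamma(1+z)\zeta(z)q^{-z}A_q(z)\,dz+O(N^{2-\omega+O(\eta)}).
\]
This also holds for $q=1$, by \eqref{eq:Psi}, since the integral is then
$O(N^{1+2\eta})$ and $\omega\le1/2$. Summing over $q\mid N$ with
Lemma~\ref{lem:cond}, we see that \eqref{eq:orth} equals
\[
 \frac{N^2}{\varphi(N)}\Bigl\{\frac1{w^2}+\frac1{2\pi i}\int_{(2\eta)}
 \frac{\Gamma(1+z)}{w^{1+z}}\,\zeta(z)\prod_{p\nmid N}F_p(z)\,dz\Bigr\}
 +O(N^{1-\omega+O(\eta)}).
\]
Since $F_p(1)=1$, the integrand has residue $w^{-2}$ at $z=1$. The expression
in braces is therefore the same integral taken over $(2)$. Evaluating it
termwise by \eqref{eq:series},
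\[
 \sum_{k\ge1}\psi_2(kN)e^{-kw}
 =\frac{N^2}{\varphi(N)}\sum_{k\ge1}ke^{-kw}\prod_{p\nmid N}\mathfrak s_p(k)
 +O(N^{1-\omega+O(\eta)}),
\]
uniformly in $\theta$. Multiply by $e^w$ and average over $|\theta|\le\pi$.
Only $k=1$ remains, and
$\frac N{\varphi(N)}\prod_{p\nmid N}\mathfrak s_p(1)=\mathfrak S(N)$.\qed

\section{Prime pairs}\label{sec:P}

\subsection{A common detector}
Let $\nu$ be Lebesgue measure on $\mathbb R$ or counting measure on
$\mathbb Z$, and fix $\kappa>0$. Consider countably many points $\alpha$, each
with a weight $c_\alpha\ge0$, a radius $r_\alpha\ge1$, an angle
$\theta_\alpha\in\mathbb R$ and a level $j_\alpha\in\mathbb Z$. We impose
three conditions.

\begin{enumerate}
\item[(i)] We have $|j_\alpha|\ge r_\alpha|\theta_\alpha|/2$, and
$j_\alpha=r_\alpha\theta_\alpha(1+O(\theta_\alpha^2))$ when
$|\theta_\alpha|\le1$. If $\nu$ is counting measure, then
$|\theta_\alpha|\le\kappa/2$.

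\item[(ii)] For $0\ne y\in\operatorname{supp}\nu$, the series
\[
 V_z(y)=\sum_\alpha c_\alpha r_\alpha^{-1-z}e(y\theta_\alpha/\kappa)
\]
converges absolutely for $\Re z>1$ and is even in $y$. It continues to
$\Re z\ge2\eta$, with at most simple poles at $z=1\pm2iy$, of residue
$O(|y|^{-1}+\log(2+|y|))$. At distance at least $1/2$ from these two points it
is $O(\log^2(2+|y|+|z|))$.

\item[(iii)] For some constant $Q_0$, whenever $\Re z=2\eta$ and
$Q_0+|z|^2\le Q_1\le Q_2$,
\[
 \int_{(Q_1,Q_2]}V_z\,d\nu
 =\int_{Q_1}^{Q_2}\bigl\{B(z)+\zeta(1-z)A(z)(y/\kappa)^{-z}\bigr\}\,dy
 +O(Q_2^{1-\omega+\eta}).
\]
Here $B$ is bounded, and $A$ is a Dirichlet series converging absolutely for
$\Re z>0$.
\end{enumerate}

\begin{proposition}\label{prop:detect}
Assume \textup{(i)--(iii)} and write $\zeta(z)A(z)=\sum_{j\ge1}a_jj^{-z}$. For
each fixed integer $h\ge1$,
\[
 \sum_{|j_\alpha|=h,\ r_\alpha\le X}c_\alpha=2a_hX+O(X^{1-\omega+O(\eta)}).
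\]
\end{proposition}

\begin{proof}
\emph{Step 1: The angular weight.}
Fix an even integer $J\ge10/\eta$. Take an even smooth $\phi$, supported on
$||v|-h|\le\frac12$ and equal to $v^J/J!$ on $||v|-h|\le\frac14$. Put
\[
 H=\phi^{(J)},\qquad g(u)=\int_{\mathbb R}H(v)e(-uv)\,dv .
\]
Then $g$ is an even Schwartz function with $g(u)\ll|u|^J$. In particular
$\widetilde g(1)=H(0)/2=0$ and $\widetilde H(1)=g(0)/2=0$. Poisson summation
gives $\sum_{n\ge1}H(nx)=x^{-1}\sum_{n\ge1}g(n/x)$. This function of $x$
decays rapidly at $0$ and $\infty$, and its Mellin transform is
\begin{equation}\label{eq:tate}
 \zeta(z)\widetilde H(z)=\zeta(1-z)\widetilde g(1-z)\qquad(0<\Re z<1).
\end{equation}
Let $\delta=1/(10h)$ and $|u-1|\le\delta$. For $j\in\mathbb Z$, the distance
from $|j|/u$ to $h$ is at most $1/9$ if $|j|=h$, and at least $4/5$ otherwise.
Thus
\begin{equation}\label{eq:select}
 H(v)=\mathbf1_{|j|=h}\qquad\text{whenever }|v-j/u|\le1/8 .
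\end{equation}

\emph{Step 2: The radial weight.}
Let $X$ be large, and put $\lambda=1+\delta/2$, $R=X^{1/2-2\eta}$,
$Y=2X^{1-2\eta}$ and $T=\kappa X$. Let $\Phi$ be a smooth majorant or minorant
of $\mathbf1_{(1,\lambda]}$, obtained by convolving the indicator of an
interval with a bump of width $1/R$. It is supported in $|u-1|\le\delta$, with
$\int\Phi=\lambda-1+O(1/R)$ and $\|\Phi^{(k+1)}\|_1\ll_kR^k$ for $k\ge0$.
Integration by parts gives, for $2\eta\le\Re z\le2$,
\begin{equation}\label{eq:Phi}
 \widetilde\Phi(1+z)\ll_k|z|^{-1}(1+|z|/R)^{-k}.
\end{equation}
By this and the choice of $J$,
\begin{equation}\label{eq:tiny}
 \widetilde\Phi(1+z)\ll(X|z|)^{-10}\quad(|z|\ge X^{1/2-\eta}),\qquad
 g(y/T)\ll|y|X^{-10}\quad(|y|\le Y).
\end{equation}

Suppose $u=r_\alpha/X$ lies in the support of $\Phi$. Then
$H(X\theta_\alpha)=\mathbf1_{|j_\alpha|=h}$. Indeed, if either side is
nonzero, (i) gives $\theta_\alpha\ll1/X$ and
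$X\theta_\alpha=j_\alpha/u+O(X^{-2})$, so \eqref{eq:select} applies. Also
\[
 H(X\theta_\alpha)=\frac1T\int g(y/T)e(y\theta_\alpha/\kappa)\,d\nu(y).
\]
For Lebesgue measure this is Fourier inversion. For counting measure it is
Poisson summation, the terms $H(X\theta_\alpha+nT)$ with $n\ne0$ vanishing
because $|X\theta_\alpha|\le T/2$. Mellin inversion now gives the exact
formula
\[
 S:=\sum_{|j_\alpha|=h}c_\alpha\Phi(r_\alpha/X)
 =\frac1T\int g(y/T)\,\frac1{2\pi i}\int_{(2)}
 V_z(y)X^{1+z}\widetilde\Phi(1+z)\,dz\,d\nu(y).
\]

\emph{Step 3: The average over $y$.}
Move the inner integral to $(2\eta)$. The residues at $1\pm2iy$ contribute
$O(1)$: use the second bound of \eqref{eq:tiny} for $|y|\le Y$, and the first
for $|y|>Y$. Then interchange the integrals.

Let $|z|\le X^{1/2-\eta}$, so that $Q_0+|z|^2\le Y$. On $y>Y$, integrate by
parts using (iii) with $Q_1=Y$. The error is
\[
 \ll T^{-2}\int_Y^\infty|g'(y/T)|\,y^{1-\omega+\eta}\,dy\ll X^{-\omega+\eta}.
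\]
On $0<y\le Y$, both $V_z$ and the main term of (iii) contribute $O(1/X)$, by
\eqref{eq:tiny}. Using evenness, $\widetilde g(1)=0$ and \eqref{eq:tate}, we
obtain
\begin{align*}
 \frac1T\int g(y/T)V_z(y)\,d\nu(y)
 &=2B(z)\widetilde g(1)+2\zeta(1-z)A(z)X^{-z}\widetilde g(1-z)
   +O(X^{-\omega+\eta})\\
 &=2\zeta(z)A(z)\widetilde H(z)X^{-z}+O(X^{-\omega+\eta}).
\end{align*}
For $|z|>X^{1/2-\eta}$, the left side and the last main term are both
$O(X|z|)$, so this range is negligible by \eqref{eq:tiny}. By \eqref{eq:Phi},
$\int_{(2\eta)}|\widetilde\Phi(1+z)|\,|dz|\ll\log X$. Therefore
\[
 S=\frac{2X}{2\pi i}\int_{(2\eta)}
 \zeta(z)A(z)\widetilde H(z)\widetilde\Phi(1+z)\,dz+O(X^{1-\omega+4\eta}).
\]

\emph{Step 4: The coefficient.}
Since $\widetilde H(1)=0$, we can move back to $(2)$ without meeting a pole.
By Mellin inversion and \eqref{eq:select}, the main term is
\[
 2X\sum_{j\ge1}a_j\int\Phi(u)H(j/u)\,du=2a_hX\int\Phi
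 =2a_h(\lambda-1)X+O(X^{1/2+2\eta}).
\]
As $c_\alpha\ge0$, the two choices of $\Phi$ show that the points with
$|j_\alpha|=h$ and $X<r_\alpha\le\lambda X$ have total weight
$2a_h(\lambda-1)X+O(X^{1-\omega+4\eta})$. Sum this estimate over the scales
$X/\lambda,X/\lambda^2,\dots$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:P}}
Take Lebesgue measure and $\kappa=2\pi$. For a pair $\alpha=(m,n)$ of positive
integers, put
\[
 c_\alpha=\Lambda(m)\Lambda(n),\quad r_\alpha=\sqrt{mn},\quad
 \theta_\alpha=\log\frac nm,\quad
 j_\alpha=n-m=2r_\alpha\sinh\frac{\theta_\alpha}2 .
\]
Then (i) holds. With $s=(1+z)/2$ we have
$V_z(y)=\frac{\zeta'}\zeta(s+iy)\frac{\zeta'}\zeta(s-iy)$, so (ii) follows
from \eqref{eq:log}, and (iii) is Lemma~\ref{lem:zeta}. By \eqref{eq:series}
with $N=1$, we have $a_h=\mathfrak S(h)$. The sum in
Proposition~\ref{prop:detect} is
$2\sum_{n\le X}\Lambda(n)\Lambda(n+h)+O(\log^2X)$, since
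$n<\sqrt{n(n+h)}<n+h$.\qed

\section{Primes in short intervals}\label{sec:L}

Assume RH and $\mathrm{RC}_Z(\omega)$. In this section $t$ is real, and
implied constants do not depend on $h$.

\subsection{Van der Corput's inequality}

\begin{lemma}\label{lem:vdc}
For $1\le T\le x$,
\[
 \int_0^T\frac{\zeta'}\zeta(\sigma+it)\,x^{it}\,dt\ll T^{1-\omega/2+\eta}.
\]
\end{lemma}

\begin{proof}
Call the integrand $f(t)$. By dyadic summation and \eqref{eq:log}, it suffices
to bound $\int_T^{2T}f$ for large $T\le x$. Put $M=T^\omega/2$. Translating
the interval by at most $M$ changes the integral by $O(M\log T)$, which is
admissible since $\omega\le1/2$. So we may bound instead
\[
 I=\int_T^{2T}\frac1M\int_0^Mf(t+u)\,du\,dt .
\]
By Cauchy--Schwarz,
\[
 |I|^2\le\frac T{M^2}\int_0^M\!\!\int_0^M\!\!\int_T^{2T}
 f(t+u)\overline{f(t+v)}\,dt\,du\,dv .
\]
Put $z=2\eta+i(u-v)$, $s=(1+z)/2$ and $y=t+(u+v)/2$. Then
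\[
 f(t+u)\overline{f(t+v)}
 =x^{i(u-v)}\frac{\zeta'}\zeta(s+iy)\frac{\zeta'}\zeta(s-iy),
\]
and $Q_0+|z|^2\le T$. By Lemma~\ref{lem:zeta}, the innermost integral is
\[
 Tx^{i(u-v)}P_1(z)+O\Bigl(\frac T{1+|u-v|}+T^{1-\omega+\eta}\Bigr);
\]
here we bounded the second main term by
$O(|z|^{2\eta}T^{1-2\eta}/|1-z|)$. Expanding $P_1$ and integrating over $u,v$,
\[
 |I|^2\ll T^2\sum_n\frac{\Lambda(n)^2}{n^{1+2\eta}}
 \min\Bigl(1,\frac1{M^2\log^2(x/n)}\Bigr)+T^{2-\omega+\eta}.
\]
The terms with $n\notin[x/2,2x]$ contribute $O(M^{-2})$ to the sum. The others
contribute
\[
 \ll\frac1x\sum_n\min\Bigl(1,\frac{x^2}{M^2(n-x)^2}\Bigr)\ll\frac1M,
\]
because $M\le x$. Hence $|I|^2\ll T^{2-\omega+\eta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:L}}
We may take $X\ge2$. For $X\le x\le2X$, Perron's formula for $\psi(x)$ on the
line $1+1/\log x$, truncated at height $X$, has error $O(\log^2X)$
\cite[Chapter~17]{Dav}. Moving the contour to real part $\sigma$ with
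\eqref{eq:log}, we get
\[
 \psi(X+h)-\psi(X)-h=-\frac1{2\pi i}\int_{\sigma-iX}^{\sigma+iX}
 \frac{\zeta'}\zeta(s)\frac{(X+h)^s-X^s}s\,ds+O(\log^2X).
\]
By conjugation we need only treat $s=\sigma+it$ with $t\ge0$. Put $T_0=X/h$.
For $t\le T_0$, write $((X+h)^s-X^s)/s=\int_X^{X+h}x^{s-1}\,dx$.
Lemma~\ref{lem:vdc} bounds this part by
\[
 \ll hX^{\sigma-1}T_0^{1-\omega/2+\eta}=X^\sigma T_0^{-\omega/2+\eta}.
\]
For $T_0\le t\le X$, treat $x=X$ and $x=X+h$ separately. Integrating by parts
against $1/s$ and using Lemma~\ref{lem:vdc} gives
\[
 \ll X^\sigma\Bigl(T_0^{-\omega/2+\eta}
 +\int_{T_0}^Xt^{-1-\omega/2+\eta}\,dt\Bigr)
 \ll X^\sigma T_0^{-\omega/2+\eta}.
\]
This proves \eqref{eq:short}. The estimate between squares is the case
$X=n^2$, $h=2n+1$.

For the gaps, take $h=X^{(1-\omega)/(2-\omega)+\varepsilon}$, with
$\varepsilon$ so small that $h\le\sqrt X$. The error in \eqref{eq:short}, used
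with $\varepsilon/2$, is $O(hX^{-(1-\omega)\varepsilon/2})=o(h)$. For each
$k\ge2$ the interval $(X,X+h]$ contains at most one $k$th power, so proper
prime powers contribute $O(\log^2X)$. Thus the interval contains a prime once
$X$ is large.\qed

\section{Prime values of \texorpdfstring{$n^2+1$}{n2+1}}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Apply Proposition~\ref{prop:detect} with counting measure, $\kappa=\pi/2$ and
$h=1$. Let $\alpha$ run over the nonzero Gaussian integers with
$-\pi/4<\arg\alpha\le\pi/4$, one for each nonzero ideal. Put
\[
 r_\alpha=|\alpha|,\qquad\theta_\alpha=\arg\alpha,\qquad
 j_\alpha=\Im\alpha=r_\alpha\sin\theta_\alpha .
\]
Let $c_\alpha=\log\mathrm N\mathfrak p$ if $(\alpha)$ is a positive power of a
prime ideal $\mathfrak p$, and $c_\alpha=0$ otherwise. Then (i) holds, and
$V_z(k)=-\frac{L_k'}{L_k}(\frac{1+z}2)$. For $k\ne0$ the function $L_k=L_{-k}$
is entire, so (ii) follows from \eqref{eq:log}, with no poles. Condition (iii)
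is Lemma~\ref{lem:hecke}, and $a_1=\mathfrak S_E$.

The points with $|j_\alpha|=1$ are $1+i$ and $n\pm i$ for $n\ge2$. We have
$\mathbb Z[i]/(n\pm i)\cong\mathbb Z/(n^2+1)$. Hence $(n\pm i)$ is a power of
a prime ideal $\mathfrak p$ exactly when $n^2+1$ is a power of a prime $p$,
and then $\mathrm N\mathfrak p=p$. So $c_{n\pm i}=\Lambda(n^2+1)$, and the sum
in Proposition~\ref{prop:detect} is
$2\sum_{n\le X}\Lambda(n^2+1)+O(\log X)$.
\end{proof}

\end{document}
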